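\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape{(\roman*)}}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}

\title{Jumps and growth rates of Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that deleting one edge from a graph $G$ can divide its Ramsey number $R(G)$ by an arbitrarily large factor. On the other hand, deleting one vertex from an $n$-vertex graph divides it by at most $O(\log n\log\log n)$, which is best possible up to the factor $\log\log n$. These results disprove two conjectures of Wigderson and confirm a third.

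We also prove that $\log R(G)=O((d+\log n)(\log\log n)^2)$ for every $d$-degenerate graph $G$ on $n$ vertices. This establishes a conjecture of Conlon, Fox and Sudakov on the growth of Ramsey numbers up to the factor $(\log\log n)^2$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R(G)$ of a graph $G$ is the least $N$ for which a monochromatic copy of $G$ appears in each red-blue colouring of the edges of $K_N$. Among $n$-vertex graphs it ranges from $n$ to $R(K_n)$, which is exponential in $n$ by the theorems of Erd\H os~\cite{Erd} and of Erd\H os and Szekeres~\cite{ES}. It is linear in $n$ if the maximum degree $\Delta$ is bounded~\cite{CRST}. Lee~\cite{Lee} proved that it is enough to bound the \emph{degeneracy} $d$, the largest minimum degree of a subgraph. Very recently, Dragani\'c and Sudakov~\cite{DS} showed that $R(G)\le 2^{O(\Delta)}n$, and Chen and Lin~\cite{ChL} showed that $R(G)\le 2^{O(d^2)}n$.

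Pavez-Sign\'e, Piga and Sanhueza-Matamala~\cite{PPS} proved that connected graphs realise every order of magnitude between these two extremes. Their argument rests on a continuity property found by Conlon, Fox and Sudakov~\cite{CFS20}: if $G$ has edge density at least $p$, then $R(G)=O(p^{-1}\log(2/p))R(G-v)$ for every vertex $v$. (All our logarithms are in base $2$.) We study how much of this continuity survives for arbitrary graphs.

Conlon, Fox and Sudakov conjectured that $R(G)/R(G-v)$ is always bounded. Wigderson~\cite{Wig} refuted this with $n$-vertex graphs for which the ratio is $\Omega(\log n)$. In his examples the deletion of $v$ breaks the graph into many small pieces. No edge can do that, and he conjectured that $R(G)/R(G-e)$ is bounded by an absolute constant for all graphs $G$ and edges $e$. Ahme and Scott~\cite{AS} later suggested edge deletion as a way to study the gaps between Ramsey numbers left open in~\cite{PPS}. Our first result shows that Wigderson's conjecture is false.

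\begin{theorem}\label{thm:edge}
For every $C>0$ there is a graph $G$ with an edge $e=uv$ such that $G-e$ and $G-v$ are connected and
\[R(G)\ge C\cdot R(G-e).\]
\end{theorem}

Since $R(G-v)\le R(G-e)$, this also confirms another conjecture from~\cite{Wig}, namely that $R(G)/R(G-v)$ is unbounded even when $G-v$ is connected.

Our second result limits the size of such jumps. Wigderson proved that $R(G)/R(G-v)=O(\sqrt{n\log n})$ for all $n$-vertex graphs, and conjectured that the ratio can be as large as $n^{c}$ for some $c>0$. It turns out that his logarithmic example is nearly the worst one. For a graph $G$ with $n$ vertices and degeneracy $d\ge1$, we write
\[\ell(G)=\lceil\log(n/d)\rceil .\]

\begin{theorem}\label{thm:vertex}
There is a constant $C$ such that every graph $G$ with at least one edge and every $v\in V(G)$ satisfy
\[R(G)\le C\,\ell\log(2\ell)\cdot R(G-v),\qquad\text{where }\ell=\ell(G).\]
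In particular, $R(G)/R(G-v)=O(\log n\log\log n)$ for $n$-vertex graphs.
\end{theorem}

Thus the largest possible ratio is $(\log n)^{1+o(1)}$. A graph of density $p$ has $\ell(G)\le\lceil\log(2/p)\rceil$, so Theorem~\ref{thm:vertex} also replaces the factor $p^{-1}\log(2/p)$ above by $\log(2/p)\log\log(4/p)$.

The same method says which graphs have a given rate of growth. Every $n$-vertex graph of degeneracy $d$ satisfies $R(G)\ge\max\{2^{d/2},n\}$, and Conlon, Fox and Sudakov~\cite{CFS15} conjectured that
\[\log R(G)=\Theta(d+\log n).\]
A bound of Fox and Sudakov~\cite{FS09} gives this up to a factor $O(\log^2(2d))$, which can be of order $\log^2n$. We do not prove the conjecture, but we make the worst-case loss exponentially smaller.

\begin{theorem}\label{thm:growth}
There is a constant $C$ such that every graph $G$ with $n$ vertices and degeneracy $d\ge1$ satisfies
\[\log R(G)\le C\big(d\log^2(2\ell)+\log n\log(2\ell)\big),\qquad\text{where }\ell=\ell(G).\]
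In particular, $d+\log n$ determines $\log R(G)$ up to a factor $O((\log\log n)^2)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:edge}}

The jump comes from the logarithmic factor separating $R(K_3,K_k)=\Theta(k^2/\log k)$ from Szemer\'edi's bound $R(C_4,K_k)=O(k^2/\log^2k)$ (see~\cite{CLRZ}). We exploit it through the following theorems of Kim and of Alon, Krivelevich and Sudakov.

\begin{lemma}[\cite{Kim}]\label{lem:kim}
There is $c_0>0$ such that, for all large $k$, some triangle-free graph on at least $c_0k^2/\log k$ vertices has no independent set of size $k$.
\end{lemma}

\begin{lemma}[\cite{AKS}]\label{lem:aks}
There is $C_0>0$ such that the following holds for $2\le f\le\Delta^2$. If a graph has maximum degree at most $\Delta$ and each neighbourhood spans at most $\Delta^2/f$ edges, then its chromatic number is at most $C_0\Delta/\log f$.
\end{lemma}

Given a cubic graph $B$ on $m$ vertices and an even integer $h\ge2$, let $S(B,h)$ be obtained by replacing each edge of $B$ with a path of length $h$. This graph has at most $3mh/2$ vertices. It is bipartite, with classes $X\supseteq V(B)$ and $Y$, and every vertex of $Y$ has degree $2$.

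Our example is built from such subdivisions, with $B$ an expander. Its analysis gains a factor $\log k$ and loses a factor $h$. We therefore need to find $S(B,h)$, with $h$ much smaller than $\log k$, in graphs of average degree $O(mh)$ and density as low as $k^{-O(1)}$. This takes three lemmata. They can be seen as a linear-size counterpart of a theorem of Kostochka and Pyber~\cite{KP} on small subdivisions.

The first one joins many pairs of vertices by short walks with little congestion. It combines two familiar devices: a distinction between pairs of large and small codegree, as in~\cite{CoL}, and the entropy increments of a random walk, as in~\cite{KV}. We write $\Ent$ for entropy and $\Inf$ for mutual information.

\begin{lemma}\label{lem:walks}
Let $b,J\ge1$ be integers and $\alpha=2^{-2b-5}$. Let $\Gamma$ be a graph with minimum degree at least $\delta>0$ and at most $2^{bJ}\delta/10$ vertices. Then there are a set $U\subseteq V(\Gamma)$ with $|U|\ge\delta/10$, a symmetric set $P\subseteq U^2$ with $|P|\ge\alpha|U|^2$, and for each $(u,u')\in P$ a randomly chosen $u$--$u'$ walk $W_{uu'}$ in $\Gamma$ of positive even length at most $2J$, such that
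\[\sum_{(u,u')\in P}\omega_{uu'}(v)\le\frac{400\sqrt J}{\delta}\,|U|^2\qquad\text{for every }v\in V(\Gamma).\]
Here $\omega_{uu'}(v)$ is the expected number of times that $v$ occurs in the interior of $W_{uu'}$.
\end{lemma}

\begin{proof}
Call a pair of vertices, possibly equal, \emph{heavy} if they have at least $\delta/\sqrt J$ common neighbours.
\medskip

\noindent\emph{Case 1: for some vertex $y$, at least $\deg(y)^2/100$ pairs in $N(y)^2$ are heavy.}
Let $U=N(y)$, let $P$ consist of these pairs, and let $W_{uu'}$ have length two and pass through a uniformly random common neighbour. Then $\omega_{uu'}(v)\le\sqrt J/\delta$, which suffices.
\medskip

\noindent\emph{Case 2: there is no such vertex.}
Each $y$ has fewer than $\deg(y)/10$ neighbours $x$ that form a heavy pair with more than $\deg(y)/10$ vertices of $N(y)$. Delete all these edges $xy$. Then repeatedly delete any vertex $y$ whose current degree is below $\deg(y)/5$, where $\deg$ always refers to $\Gamma$. The two steps remove at most $e(\Gamma)/5$ and $2e(\Gamma)/5$ edges, so the remaining graph $\Gamma'$ has an edge. For every edge $xy$ of $\Gamma'$, the vertex $y$ has at least $\deg(y)/10\ge\delta/10$ neighbours $x'$ in $\Gamma'$ such that $(x,x')$ is not heavy.

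Moving from $(x,y)$ to $(y,x')$, with $x'$ uniform among these neighbours, defines a Markov chain on the ordered edges of $\Gamma'$. Starting it from a stationary distribution gives a random walk $\xi_{-1},\xi_0,\xi_1,\dots$. Given the past, each step takes any particular value with probability at most $10/\delta$. Moreover, $(\xi_{j-2},\xi_j)$ is never heavy. Summing over the possible values of $\xi_{j-1}$, we get
\begin{equation}\label{eq:spread}
\Pr(\xi_j=v\mid\xi_{-1},\dots,\xi_{j-2})\le\frac{\delta}{\sqrt J}\Big(\frac{10}{\delta}\Big)^2=\frac{100}{\delta\sqrt J}\qquad\text{for all }j\ge2\text{ and all }v.
\end{equation}

Let $g(i)=\Ent(\xi_i\mid\xi_{-1},\xi_0)$. Then $g(1)\ge\log(\delta/10)$ and $g(J+1)\le bJ+\log(\delta/10)$, so $g(i+1)-g(i)\le b$ for some $1\le i\le J$. The Markov property and stationarity give $\Ent(\xi_{i+1}\mid\xi_{-1},\xi_0,\xi_1)=g(i)$, and hence
\[\Inf(\xi_1;\xi_{i+1}\mid\xi_{-1},\xi_0)=g(i+1)-g(i)\le b.\]
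From now on, condition on values of $\xi_{-1}$ and $\xi_0$ for which $\Inf(\xi_1;\xi_{i+1})\le b$. Then $\xi_1$ is uniform on a set $U$ with $|U|\ge\delta/10$.

Let $(\xi_1',\dots,\xi_i')$ be a conditionally independent copy of $(\xi_1,\dots,\xi_i)$ given $\xi_{i+1}$, and consider the walk
\[W=\xi_1\cdots\xi_i\,\xi_{i+1}\,\xi_i'\cdots\xi_1'.\]
By~\eqref{eq:spread}, each vertex occurs in its interior at most $200\sqrt J/\delta$ times in expectation. Both ends of $W$ are uniform on $U$, and $\Inf(\xi_1;\xi_1')\le b$ by the data processing inequality. Let $P$ be the set of pairs taken by $(\xi_1,\xi_1')$ with probability at least $1/(2|U|^2)$. It is symmetric and has probability at least $1/2$. Therefore
\[2\log|U|-b\le\Ent(\xi_1,\xi_1')\le1+2\log|U|+\tfrac12\log\big(|P|/|U|^2\big),\]
which gives $|P|\ge2^{-2b-2}|U|^2$. Let $W_{uu'}$ be $W$ conditioned on having ends $(u,u')$. By the definition of $P$, the sum in the statement is at most $2|U|^2\cdot200\sqrt J/\delta$.
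\end{proof}

Next we use these walks, together with dependent random choice (see~\cite{FS11}), to find an evenly spread homomorphism.

\begin{lemma}\label{lem:hom}
Let $b$, $J$, $\Gamma$ and $\delta$ be as in Lemma~\ref{lem:walks}, with $J$ large in terms of $b$, and let $h=4J+4$. If $B$ is a cubic graph on $m$ vertices and $m$ is large in terms of $|V(\Gamma)|$, then some homomorphism $S(B,h)\to\Gamma$ sends at most $2mh/\delta$ vertices to each vertex of $\Gamma$.
\end{lemma}

\begin{proof}
Take $U$, $P$ and the walks from Lemma~\ref{lem:walks}, and view $P$ as a graph on $U$, possibly with loops. Call two vertices of $U$, possibly equal, \emph{friends} if they have at least $\alpha^2|U|/200$ common $P$-neighbours. Let $U'$ be the $P$-neighbourhood of a uniformly random vertex of $U$, and let $q$ count the ordered pairs in $U'$ that are not friends. Then $\mathbb E|U'|^2\ge\alpha^2|U|^2$ and $\mathbb Eq\le\alpha^2|U|^2/200$, so some outcome has $|U'|^2-100q\ge\alpha^2|U|^2/2$. In this outcome $|U'|\ge\alpha|U|/2$ and $q\le|U'|^2/100$.

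Let $U''$ consist of the vertices of $U'$ with at most $|U'|/10$ non-friends in $U'$. Then $|U''|\ge0.9|U'|$, and any three or fewer vertices of $U''$ have at least $0.6|U'|\ge\alpha|U|/4$ common friends in $U''$. Map the vertices of $B$ to $U''$ one at a time, each to a least used common friend of the images of its earlier neighbours. No vertex is used more than $4m/(\alpha|U|)+1=O_b(m/|U|)$ times.

We now map the $3m/2$ paths of $S(B,h)$ independently at random. Suppose the ends of a path are sent to $u$ and $u'$. Choose a uniformly random common $P$-neighbour $w$, and follow $W_{uw}$ and then the reverse of $W_{u'w}$. This walk has even length at most $h-4$. Extend it to length exactly $h$ by a closed walk $u'xyx\cdots yxu'$, where $x$ is a uniformly random $\Gamma$-neighbour of $u'$, and $y$ is a uniformly random $\Gamma$-neighbour of $x$.

Fix $v\in V(\Gamma)$ and consider the expected size of its preimage. The vertices in the roles of $x$ and $y$ contribute at most $3mh/(2\delta)$. Those in the roles of $u$, $u'$ and $w$ contribute $O_b(m/|U|)=O_b(m/\delta)$. Each pair in $P$ is used $O_b(m/|U|^2)$ times in expectation, so by Lemma~\ref{lem:walks} the interiors of the walks contribute $O_b(m\sqrt J/\delta)$. As $J$ is large, the total is at most $7mh/(4\delta)$. The variance is at most $3mh^2/2$, by independence. By Chebyshev's inequality, some preimage exceeds $2mh/\delta$ with probability at most $24\delta^2|V(\Gamma)|/m<1$.
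\end{proof}

To turn the homomorphism into an embedding we use the regularity lemma~\cite{Sze} and a simple instance of the blow-up method~\cite{KSS}, which we prove directly.

\begin{lemma}\label{lem:subdivision}
Let $0<\gamma<1$, let $k$ be large in terms of $\gamma$, and let $B$ be a cubic graph on $m$ vertices, with $m$ large in terms of $k$. Put
\[h=4\lfloor\gamma(\log k)/5\rfloor+4\qquad\text{and}\qquad D=32mh.\]
Then every graph $F$ with at most $k^3m$ vertices and average degree at least $D$ contains $S(B,h)$.
\end{lemma}

\begin{proof}
Let $N=|V(F)|$ and $\theta=k^{-3}/2$, and let $\eps>0$ be small in terms of $\theta$. The regularity lemma gives disjoint sets $V_1,\dots,V_r$ of a common size $2L$, with $r$ bounded in terms of $\eps$, such that all but $4\theta N^2\le DN/4$ edges of $F$ lie in $\eps$-regular pairs $(V_i,V_j)$ of density at least $2\theta$. Here $L\to\infty$ as $m\to\infty$. There are at least $DN/(16L^2)\ge rD/(8L)$ such pairs. So the graph they define on $[r]$ has a subgraph $\Gamma$ with minimum degree at least $\delta=D/(8L)$, and $r\le k^3\delta$. By regularity, if $ij\in E(\Gamma)$ and $T\subseteq V_j$ has size at least $\theta L/2$, then
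\begin{equation}\label{eq:typical}
\text{at most $2\eps L$ vertices of $V_i$ have fewer than $\theta|T|$ neighbours in $T$.}
\end{equation}
Let $J=\lfloor\gamma(\log k)/5\rfloor$ and $b=\lceil30/\gamma\rceil$, so that $2^{bJ}\ge k^5\ge10k^3$. Lemma~\ref{lem:hom} gives a homomorphism $\psi\colon S(B,h)\to\Gamma$ whose preimages have size at most $2mh/\delta=L/2$.

Split each $V_i$ into sets $V_i'$ and $V_i''$ of size $L$. We embed the vertices of $X$ one at a time. For $y\in Y$, let $C_y$ be the set of vertices of $V''_{\psi(y)}$ adjacent to the images of all embedded neighbours of $y$. Send $x\in X$ to a uniformly random unused vertex of $V'_{\psi(x)}$ among those adjacent to at least a $\theta$-fraction of $C_y$ for every neighbour $y$ of $x$. By~\eqref{eq:typical}, there are at least $L/2-6\eps L\ge L/4$ choices. At the end, $|C_y|\ge\theta^2L$ for all $y\in Y$.

It remains to choose distinct representatives of the sets $C_y$. Suppose Hall's condition fails for a set $Y'\subseteq Y\cap\psi^{-1}(j)$. Then $|Y'|>\theta^2L$, and some $T\subseteq V_j''$ with $|T|\ge L/2$ misses $C_y$ for all $y\in Y'$. Each vertex of $Y$ shares a neighbour with at most four others. So there is $Y''\subseteq Y'$ of size at least $\theta^2L/5$ whose vertices have disjoint neighbourhoods.

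Fix $j$, $T$ and $Y''$. For each $y\in Y''$, embedding one of its two neighbours must reduce $C_y\cap T$ to less than a $\theta$-fraction of its size, at a moment when this size is at least $\theta L/2$. By~\eqref{eq:typical}, a given step does this with conditional probability at most $8\eps$. Hence Hall's condition fails with probability at most $r\,4^L(16\eps)^{\theta^2L/5}<1$.
\end{proof}

We keep the parameters of Lemma~\ref{lem:subdivision} for the rest of this section. Assume that $B$ is connected, and write $S=S(B,h)$. Let $H$ consist of three independent vertices $z_1,z_2,z_3$ and three disjoint copies $S_{12},S_{13},S_{23}$ of $S$, where in $S_{ij}$ every vertex of the class $X$ is joined to $z_i$ and every vertex of the class $Y$ is joined to $z_j$.

\begin{lemma}\label{lem:offdiagonal}
There is an absolute constant $C_1\ge1$ such that every graph $F$ on $N=\lceil C_1Dk^2/\log^2k\rceil$ vertices with no independent set of size $2k$ contains $H$.
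\end{lemma}

\begin{proof}
Suppose that $F$ does not contain $H$. As $k$ is large, $N\le k^2D\le k^3m$. For $A,A'\subseteq V(F)$, let $e(A,A')$ count the adjacent pairs in $A\times A'$. Call distinct vertices $x$ and $x'$ \emph{linked} if $e(A,A')>2D(|A|+|A'|)$ for some $A\subseteq N(x)$ and $A'\subseteq N(x')$.

\begin{claim}\label{cl:linked}
No four vertices are pairwise linked.
\end{claim}

\begin{proof}
Let $A$ and $A'$ witness that $x$ and $x'$ are linked, and let $Z$ be any set of at most $D$ vertices. Then $e(A\setminus Z,A'\setminus Z)>D(|A|+|A'|)$. Averaging over all bipartitions of $V(F)$ gives disjoint sets $A_1\subseteq A\setminus Z$ and $A_2\subseteq A'\setminus Z$ with $e(A_1,A_2)>D(|A_1|+|A_2|)/2$. By Lemma~\ref{lem:subdivision}, the bipartite graph between them contains $S$. Since $S$ is connected, this copy has one class in $N(x)$ and the other in $N(x')$.

Write $x\to x'$ if every set of at most $D/2$ vertices is avoided by a copy of $S$ with $X\subseteq N(x)$ and $Y\subseteq N(x')$. Every linked pair satisfies $x\to x'$ or $x'\to x$, since otherwise we could take $Z$ to be the union of two obstructing sets. Every tournament on four vertices has a transitive triple. So four pairwise linked vertices would include $x_1,x_2,x_3$ with $x_i\to x_j$ for all $i<j$. As $3+2|V(S)|\le D/2$, we could then send $z_i$ to $x_i$ and embed $S_{12}$, $S_{13}$ and $S_{23}$ in turn, obtaining $H$.
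\end{proof}

Call $x$ \emph{exceptional} if $e(A_x,A_x)>8D|A_x|$ for some $A_x\subseteq N(x)$. In that case $|A_x|>8D$.

\begin{claim}\label{cl:exceptional}
The number of exceptional vertices is bounded in terms of $k$.
\end{claim}

\begin{proof}
Let $\zeta=k^{-4}$. The adjacency matrix $M$ of $F$ has at most $\zeta^{-2}$ eigenvalues of absolute value above $\zeta N$. Let $\Pi$ be the orthogonal projection onto the span of their eigenvectors. The vectors $\Pi\mathbf 1_{A_x}$ lie in a ball of radius $\sqrt N$ and dimension at most $\zeta^{-2}$. So if there are enough exceptional vertices in terms of $k$, four of them have vectors pairwise within distance $\zeta\sqrt N$. Take two of these, $x$ and $x'$, with $|A_x|\ge|A_{x'}|$. Then $\|M(\mathbf 1_{A_x}-\mathbf 1_{A_{x'}})\|\le2\zeta N^{3/2}$, whence
\[e(A_x,A_{x'})\ge e(A_x,A_x)-2\zeta N^2>8D|A_x|-2D^2\ge2D(|A_x|+|A_{x'}|).\]
Thus the four vertices are pairwise linked, contradicting Claim~\ref{cl:linked}.
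\end{proof}

Let $F'$ be obtained by deleting the exceptional vertices. Since $m$ is large, it has at least $3N/4$ vertices. In a subgraph of $F'$ with maximum degree at most $\Delta$, each neighbourhood spans at most $4D\Delta$ edges. Put $C_2=14C_0$. Applying Lemma~\ref{lem:aks} with $f=k^{1/7}$ shows that, for $\Delta\ge4Dk^{1/7}$ and $W\subseteq V(F')$,
\begin{equation}\label{eq:sparse}
\text{if $F'[W]$ has maximum degree at most $\Delta$, then }|W|\le C_2k\Delta/\log k.
\end{equation}

Let $a=\lceil40C_2Dk/\log k\rceil$ and $s=\lceil k^{1/7}\rceil$, and choose $C_1$ so that $N\ge4C_2ka/\log k$. By~\eqref{eq:sparse}, any $N/2$ vertices of $F'$ span a star with $a$ leaves. As $s^3(a+1)\le N/4$, we can greedily find $s^3$ disjoint such stars. Since $R(K_4,K_s)\le s^3$, Claim~\ref{cl:linked} gives $s$ of them whose centres are pairwise not linked. Their sets of leaves $A_1,\dots,A_s$ satisfy $e(A_i,A_j)\le8Da$ for all $i$ and $j$, including $i=j$. The union of these sets therefore induces a graph of average degree at most $8Ds$, in which at least $sa/2$ vertices have degree at most $16Ds$. Now~\eqref{eq:sparse} yields $sa/2\le16C_2Dsk/\log k$, contrary to the choice of $a$.
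\end{proof}

We can now finish the proof. Adding a small clique to a large sparse graph is a feature of the examples in both~\cite{PPS} and~\cite{Wig}. The idea of excluding expanders by blowing up a graph without short cycles goes back to Brandt~\cite{Bra}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
There are an absolute constant $0<\beta<1/2$ and arbitrarily large cubic graphs $B$ in which every set $A$ of at most half the vertices is left by at least $7\beta|A|$ edges (see~\cite{Bol}). Let $\gamma$ be small, let $k$ be large in terms of $\gamma$, and take such a graph $B$ whose order $m$ is large in terms of $k$. Splitting $B$ into components of order at most $m/2$ requires the deletion of at least $7\beta m/2$ edges, and each vertex of $S$ lies on at most three of the subdivided edges. Hence
\begin{equation}\label{eq:expander}
\text{$S-Z$ has a component of order greater than $m/2$ whenever }|Z|\le\beta m.
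\end{equation}

Form $G_0$ from $H$ by adding $k$ new vertices which, together with one fixed vertex of $S_{12}$, span a clique. Form $G_1$, $G_2$ and $G_3$ by adding the edges $z_1z_2$, $z_1z_3$ and $z_2z_3$ one after another. All four graphs are connected, and remain so when any one $z_j$ is deleted.

We first show that $R(G_0)\le20N$, with $N$ as in Lemma~\ref{lem:offdiagonal}. The graph $H$ is $4$-degenerate and has at most $D$ vertices, so Lee's theorem~\cite{Lee} gives $R(H)=O(D)$. Thus $R(H)\le N$. Given a red-blue colouring of $K_{20N}$, cover all but at most $4^{2k}$ vertices by disjoint monochromatic copies of $K_{2k}$. We may assume that the red ones cover at least $8N$ vertices. Taking $k$ vertices from each red copy gives a set $W$ with $|W|\ge4N$, each vertex of which forms a red clique with $k$ vertices outside $W$.

Now take a maximal family of disjoint blue copies of $K_{2k}$ inside $W$. If it misses at least $N$ vertices of $W$, then Lemma~\ref{lem:offdiagonal} finds a red $H$ among them, which extends to a red $G_0$. Otherwise, taking $k$ vertices from each blue copy gives a set of at least $N$ vertices. This set contains a monochromatic $H$, which extends to $G_0$ whatever its colour. As $h\le\gamma\log k$, we conclude that
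\[R(G_0)\le20N=O(\gamma mk^2/\log k),\]
with an absolute implicit constant.

To bound $R(G_3)$ from below, take the triangle-free graph $F_0$ of Lemma~\ref{lem:kim} and replace each vertex $x$ by a set $V_x$ of size $\lfloor\beta m\rfloor$. Colour a pair red if it lies inside some $V_x$, or between $V_x$ and $V_y$ with $xy\in E(F_0)$. Colour all other pairs blue. There is no blue $K_k$, and hence no blue $G_3$.

Suppose there is a red $G_3$. Since $F_0$ is triangle-free, some $z_i$ and $z_j$ with $i<j$ lie in the same set $V_x$. Then $S_{ij}$ lies in the union of $V_x$ and the sets $V_y$ with $xy\in E(F_0)$. No red edge joins two of the latter sets. So every component of $S_{ij}-V_x$ has at most $\beta m$ vertices, contradicting~\eqref{eq:expander}. Thus $R(G_3)>\lfloor\beta m\rfloor c_0k^2/\log k$.

It follows that $R(G_3)/R(G_0)\ge c/\gamma$ for an absolute constant $c>0$. If $\gamma\le c/C^3$, then $R(G_i)\ge C\cdot R(G_{i-1})$ for some $i\in\{1,2,3\}$, and we take $G=G_i$.
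\end{proof}

\section{Proofs of Theorems~\ref{thm:vertex} and~\ref{thm:growth}}

Throughout this section, $G$ has $n$ vertices and degeneracy $d\ge1$, and $\ell=\ell(G)$. Note that $\ell\ge1$ and $d\ell\le n$. We need three facts from Wigderson's paper.

\begin{lemma}[\cite{Wig}]\label{lem:wig}
For every $v\in V(G)$, the following hold.
\begin{enumerate}
\item $R(G)\ge2^{d/2}$.
\item $R(G)\le4d\cdot R(G-v)$.
\item If some colouring of $K_{R(G)-1}$ has no monochromatic $G$ and both of its colours have density at least $\eps$, then $R(G)\le(4/\eps)R(G-v)$.
\end{enumerate}
\end{lemma}

Part (ii) is stated in~\cite{Wig} when $G-v$ has an edge. Otherwise $G\subseteq K_{1,n-1}$, and $R(G)\le2(n-1)=2R(G-v)$.

The next lemma adapts the main embedding theorem of Dragani\'c and Sudakov~\cite{DS}, which uses cliques of order $4\Delta(G)$, to graphs that may have vertices of very large degree. The embedding in rounds along an ordered clique is theirs. We run it on one layer of $G$ at a time, with the layers defined as in~\cite{Lee}. Each layer gets only a short stretch of the clique, so we choose the clique in such a way that every single vertex of it has many possible values.

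\begin{lemma}\label{lem:cliques}
Let $t=12d\ell$ and $Q\ge1$. If $F$ has $N\ge(4Qn)^4$ vertices and more than $(N/Q)^{2t}$ cliques of order $2t$, then $F$ contains $G$.
\end{lemma}

\begin{proof}
Let $\mu=N/Q^2$, and let $\kappa_j$ count the cliques of order $j$ in $F$. Since $\kappa_{2t}>\mu^tN^t\ge\mu^t\kappa_t$, we have $\kappa_j>\mu\kappa_{j-1}$ for some $t<j\le2t$. Start with all cliques of order $j$. While some $(j-1)$-set lies in at least one and at most $\mu$ of the remaining cliques, discard those cliques. This leaves a non-empty family $\mathcal K$. Every proper subset of a member of $\mathcal K$ can be enlarged by one vertex, in more than $\mu$ ways, to a subset of a member of $\mathcal K$. Choose a clique $w_t,w_{t-1},\dots,w_1$, in this order, by making such enlargements uniformly at random.

For $i\in[t]$ and a sequence $\mathbf y$ of vertices, let $A_i(\mathbf y)$ be the common neighbourhood of $w_{i+1},\dots,w_t$ and the entries of $\mathbf y$. For $\mathbf y\in V(F)^{4d}$, let $T_i(\mathbf y)$ be the union of the sets $A_i(\mathbf y')$ of size less than $n$, over all initial segments $\mathbf y'$ of $\mathbf y$. These sets are nested, so $|T_i(\mathbf y)|<n$. Also, $T_i(\mathbf y)$ is determined before $w_i$ is chosen. Hence the expected number of sequences $\mathbf y$ with $w_i\in T_i(\mathbf y)$ for at least $8d$ indices $i$ is at most
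\[N^{4d}(tn/\mu)^{8d}=(Q^4t^2n^2/N)^{4d}<1,\]
where we used $t\le12n$. Fix a clique for which there is no such sequence.

Let $U_0=V(G)$, and let $U_{r+1}$ be the set of vertices of degree more than $4d$ in $G[U_r]$. By degeneracy, $|U_{r+1}|\le|U_r|/2$. Thus $|U_{\ell-1}|\le2d$ and $U_\ell=\emptyset$. We embed the layers $U_r\setminus U_{r+1}$ for $r=\ell-1,\dots,0$ in rounds $1,\dots,t$, giving $12d$ consecutive rounds to each layer.

For an unembedded vertex $v$ of the current layer, let $\mathbf y_v$ list the images of its embedded neighbours in the order they were chosen. It has at most $4d$ entries. At the start of round $i$, call $v$ \emph{active} if $|A_i(\mathbf y_v)|\ge n$. Take a maximal independent set of active vertices, and send each of its members $v$ to an unused vertex of $A_i(\mathbf y_v)$. This preserves adjacency. All images chosen before round $i$ are adjacent to $w_i$, so at the start of that round $w_i$ belongs to every set $A_i(\mathbf y_v)$.

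Suppose $v$ is still unembedded after the rounds of its layer. Whenever it was active, a new neighbour of $v$ was embedded. So it was inactive in at least $8d$ of these rounds. If $\mathbf y\in V(F)^{4d}$ extends the final list $\mathbf y_v$, then $w_i\in T_i(\mathbf y)$ for each such round $i$. This contradicts the choice of the clique.
\end{proof}

Erd\H os and Szemer\'edi~\cite{ESz} showed that unbalanced colourings contain unusually large monochromatic cliques. Dragani\'c and Sudakov~\cite{DS} extended this to other graphs, with a bound exponential in $\eps\log(1/\eps)\Delta(G)$. Combining the argument of~\cite{ESz} with Lemma~\ref{lem:cliques} lets us replace $\Delta(G)$ by $d\ell$, at a polynomial cost.

\begin{lemma}\label{lem:unbalanced}
There is an absolute constant $C_3\ge1$ such that the following holds for $0<\eps\le1/4$. If
\[N\ge n^{C_3}\,2^{C_3\eps\log(1/\eps)d\ell},\]
then every red-blue colouring of $K_N$ in which some colour has density at most $\eps$ contains a monochromatic $G$.
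\end{lemma}

\begin{proof}
Let $s=24d\ell$, $b=\lfloor16\eps s\rfloor$, $q=\binom{s+b}{b}$ and $M=4s+4q^2$. We have $\log q=O(\eps\log(1/\eps)s)$ and $s\le24n$, so $N\ge(8Mn)^4$ if $C_3$ is large. Suppose red has density at most $\eps$. Then at least half of all $M$-sets have red density at most $2\eps$. We show that each of these contains a monochromatic $K_s$.

Inside such a set, the vertices of red degree at most $4\eps M$ form a set $V'$ with $|V'|\ge M/2$. Let $K$ be a largest blue clique in $V'$, and assume $|K|<s$. At most $M/4$ vertices have more than $b$ red neighbours in $K$. Hence at least $q^2$ vertices of $V'\setminus K$ have at most $b$. Since $K$ has at most $q$ subsets of size at most $b$, some $q$ of these vertices have the same red neighbours in $K$. By the maximality of $K$, they span no blue $K_{b+1}$. As $R(K_s,K_{b+1})\le q$ by~\cite{ES}, they span a red $K_s$.

By double counting, some colour has at least $\frac14\binom Ns/\binom Ms>(N/(2M))^s$ cliques of order $s$. Now apply Lemma~\ref{lem:cliques} with $Q=2M$.
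\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Suppose first that $d\le8C_3\log n$. Since $\log n\le\ell+\log d$, this forces $d=O(\ell)$, and Lemma~\ref{lem:wig}(ii) gives the result.

Now suppose that $d>8C_3\log n$. Let $\eps=c/(\ell\log(2\ell))$, where the absolute constant $0<c\le1/4$ is so small that $C_3\eps\log(1/\eps)\ell\le1/8$. By Lemma~\ref{lem:wig}(i),
\[R(G)-1\ge2^{d/4}\ge n^{C_3}\,2^{C_3\eps\log(1/\eps)d\ell}.\]
So, by Lemma~\ref{lem:unbalanced}, in a colouring of $K_{R(G)-1}$ with no monochromatic $G$ both colours have density greater than $\eps$. Lemma~\ref{lem:wig}(iii) completes the proof.
\end{proof}

For Theorem~\ref{thm:growth} we also need to find a large unbalanced subset. We do so by the standard argument used in~\cite{GRR,FS09}. The point is that Lemma~\ref{lem:unbalanced} allows us to stop at density about $1/\ell$, instead of continuing to density about $1/d$.

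\begin{lemma}\label{lem:sparseset}
Let $0<\rho<1$ and $\sigma=\rho^d/(4n^2)$, and let $j\ge0$ and $z\ge1$ be integers. If $F$ does not contain $G$, then every $U\subseteq V(F)$ with $|U|\ge z\sigma^{-j}$ contains $2^j$ disjoint sets of size $z$ such that at most $\rho4^jz^2$ edges join different sets.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $j\ge1$, give the vertices $v$ of $G$ disjoint candidate sets $C_v\subseteq U$ of size $\lfloor|U|/n\rfloor$. Order $V(G)$ so that each vertex has at most $d$ earlier neighbours. In this order, try to send $v$ to a vertex $x\in C_v$ that has at least $\rho|C_w|$ neighbours in $C_w$ for every later neighbour $w$ of $v$, and then replace each such $C_w$ by $C_w\cap N(x)$. Candidate sets always have size at least $\rho^d|U|/(2n)$.

The process must get stuck at some $v$. By pigeonhole, there are then disjoint sets $A\subseteq C_v$ and $A'=C_w$, both of size at least $2\sigma|U|$, such that every vertex of $A$ has fewer than $\rho|A'|$ neighbours in $A'$. Apply the induction hypothesis in $A$, and let $W$ be the union of the resulting sets. At least half of the vertices of $A'$ have at most $2\rho|W|$ neighbours in $W$, and we apply the induction hypothesis to these. In total, at most $2\rho4^{j-1}z^2+2\rho|W|^2=\rho4^jz^2$ edges join different sets.
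\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $j=\lceil\log\ell\rceil+5$, $\rho=2^{-j}$ and $\eps=5\rho$. Then $\eps\le1/4$ and $\eps\log(1/\eps)\ell\le j$. Let $z=\lceil n^{C_3}2^{C_3jd}\rceil$ and $N=z(4n^2\rho^{-d})^j$.

If a red-blue colouring of $K_N$ has no red $G$, then Lemma~\ref{lem:sparseset} gives a set of $2^jz$ vertices with red density at most $4\rho+2^{-j}=\eps$. By Lemma~\ref{lem:unbalanced}, this set contains a monochromatic $G$. Hence
\[\log R(G)\le\log N=O(j^2d+j\log n),\]
and $j=O(\log(2\ell))$.
\end{proof}

\section{Concluding remarks}

\subsection{Gaps}
Theorem~\ref{thm:vertex} gives an approximate form of the theorem of Pavez-Sign\'e, Piga and Sanhueza-Matamala inside any graph. Let $G$ be connected and $4\le a\le R(G)$. Take a smallest connected induced subgraph $H$ with $R(H)\ge a$, and a vertex $v$ such that $H-v$ is connected. Then $|V(H)|-1\le R(H-v)<a$, so
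\[a\le R(H)=O(a\log a\log\log a).\]
We do not know whether the doubly logarithmic factor in Theorem~\ref{thm:vertex} is needed.

\begin{question}
Is $R(G)=O(\log n)\cdot R(G-v)$ for every $n$-vertex graph $G$ and every $v\in V(G)$?
\end{question}

If the factor $\ell$ could be removed from Lemma~\ref{lem:unbalanced}, our arguments would give a positive answer. They would also give the full conjecture $\log R(G)=\Theta(d+\log n)$.

\subsection{Edge deletion}
The jumps constructed for Theorem~\ref{thm:edge} grow extremely slowly with the number of vertices, while our only upper bound is the one in Theorem~\ref{thm:vertex}.

\begin{question}
What is the order of magnitude of the largest ratio $R(G)/R(G-e)$ among $n$-vertex graphs?
\end{question}

\subsection{More colours}
Lemma~\ref{lem:cliques} concerns a single graph, so it applies to any number $q$ of colours. Together with $R_q(K_s)\le q^{qs}$ and double counting, it gives $R_q(G)\le2^{O_q(d\ell)}n^4$ for the $q$-colour Ramsey number. The passage from $\ell$ to $\log^2(2\ell)$ in Theorem~\ref{thm:growth} uses the fact that there are only two colours.

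\begin{question}
Is $\log R_3(G)\le(d+\log n)(\log\log n)^{O(1)}$ for all $d$-degenerate graphs $G$ on $n$ vertices, when $n$ is large?
\end{question}

\end{document}
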